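\documentclass[final,11pt,3p]{elsarticle}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\biboptions{sort&compress}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Dabc}{{}^{\mathcal{ABC}}\mathcal{D}^{\alpha}_{t}}
\newcommand{\ABC}{\mathcal{ABC}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{frontmatter}

\title{Sharp Thresholds for Global Hyers-Ulam Stability of a Nonlinear SI Model with $\Phi_p$ Operator and Mittag-Leffler Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper studies, on the whole half-line, the fractional SI model of order $\alpha$ with $\Phi_p$ operator proposed by Zinihi, Sidi Ammi and Ehrhardt.
When the birth rate does not exceed the mortality rate, we prove without any smallness condition that the model has a unique global positive solution.
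It is Hyers-Ulam stable with a constant independent of the time horizon and of the control, except in one critical case, where the sharp estimate has H\"older exponent $1/(p-1)$.
For a growing population we find the threshold $p=2+\alpha$.
Stability on the half-line always fails for $p\le 2+\alpha$, and it holds for $p>2+\alpha$ under an explicit lower bound on the initial data.
Under the same bound we determine the order of growth of the best constant on $[0,T]$ for $2<p\le2+\alpha$.
Finally, an example shows that the condition on the data cannot simply be dropped.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{S1}
Fractional derivatives are a common way to put memory into compartmental models of infectious diseases.
The \textit{Atangana-Baleanu derivative in the Caputo sense} ($\ABC$ derivative) \cite{AB} and its variants remain in frequent use; see for instance \cite{AlMekhlafi,Shah}.
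A basic question for such a model is its \textit{Hyers-Ulam stability}: is a function that satisfies the equations up to an error $\eps$ always within $\delta\eps$ of an exact solution?

Several authors have treated this question on bounded intervals.
Khan, Chen and Sun \cite{Khan} considered singular fractional problems with the $p$-Laplacian.
Jarad, Abdeljawad and Hammouch \cite{Jarad} used a Gronwall inequality for the Atangana-Baleanu integral, which requires a small Lipschitz constant.
Zhao \cite{Zhao23,Zhao24} obtained sufficient conditions for coupled Laplacian systems with the $\ABC$ derivative by fixed point methods.

The closest work is that of Zinihi, Sidi Ammi and Ehrhardt \cite{ZSE}, who introduced the SI model studied here.
Let $\mu$ and $\eta$ be the birth and mortality rates, and let $\xi$ be a Lipschitz constant of the right-hand side.
Their existence and uniqueness argument on $[0,T]$ requires
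\begin{equation}\label{old}
|\mu-\eta|<\frac{2^{2-p}B(\alpha)}{1-\alpha}
\quad\text{and}\quad
\frac{(p^*-1)k^{p^*-2}\xi}{B(\alpha)}\Bigl(1-\alpha+\frac{T^\alpha}{\Gamma(\alpha)}\Bigr)<1,
\end{equation}
where $p^*=p/(p-1)$, $B(\alpha)$ is a normalization, and $k$ comes from a local Lipschitz bound for $\Phi_{p^*}$.
Their stability constant grows with $T$.
The second condition in \eqref{old} excludes long time intervals, and for large $\xi$ it excludes every interval.

On the half-line, one usually has to restrict the range of the approximate solutions, even for ordinary differential equations.
Popa, Ra\c{s}a and Viorel \cite{Popa} observed this for the logistic equation.
Backes, Dragi\v{c}evi\'c, Onitsuka and Pituk \cite{Backes} developed the corresponding notion of conditional Lipschitz shadowing, with criteria based on exponential dichotomies and logarithmic norms.
We adopt this point of view and work with non-negative populations.

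Our aim is to remove both conditions \eqref{old} and to decide when the model of \cite{ZSE} is stable on $[0,\infty)$.
As in \cite{ZSE}, errors are measured in the integral form of the model.
Let $\beta$ be the contact rate, $u$ the control, and $L=(S_0^{p-1}+I_0^{p-1})^{1/(p-1)}$ the size of the initial data.
Theorems~\ref{T3}--\ref{T5} give the classification in Table~\ref{Tab1}.
To our knowledge, neither the threshold $2+\alpha$ nor a stability estimate uniform in time was known for this model.

\begin{table}[htb]
\centering
\caption{Hyers-Ulam stability on $[0,\infty)$.}\label{Tab1}
\begin{tabular}{|l||p{8.2cm}|}
\hline
Parameters & Result\\ \hline\hline
$\mu<\eta$ & stable, uniformly in $u$\\ \hline
$\mu=\eta$, with $p=2$ or $\beta L\ne\eta$ & stable, uniformly in $u$\\ \hline
$\mu=\eta=\beta L$, $p>2$ & error $O(\eps^{1/(p-1)})$, sharp for $u=0$\\ \hline
$\mu>\eta$, $2\le p\le2+\alpha$ & not stable, for any data and any control\\ \hline
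$\mu>\eta$, $p>2+\alpha$ & stable whenever stable on bounded intervals, in particular under the explicit condition \eqref{large}\\ \hline
\end{tabular}
\end{table}

There are two difficulties.
First, the Atangana-Baleanu integral contains an instantaneous term, so the integral equation is implicit at each time.
We invert this term exactly instead of treating it as a perturbation.
Second, the usual Gronwall estimates deteriorate as $T\to\infty$.
We replace them by barriers adapted to each regime.

Some of our tools are known.
Comparison principles for the $\ABC$ derivative were given by Al-Refai \cite{AlRefai}.
Convexity inequalities and barriers for nonlocal derivatives are used by Vergara and Zacher \cite{VZ}.
Lower bounds of power type for scalar Volterra equations with power nonlinearity, such as Lemma~\ref{L5}(i) below, are classical \cite{Askhabov,KKSS}.

Section~\ref{S2} collects the preliminaries, and Section~\ref{S3} describes the model.
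Existence and uniqueness are proved in Section~\ref{S4}, and the stability theorems in Section~\ref{S5}.
Section~\ref{S6} contains two examples, and Section~\ref{S7} concludes.

\section{Notations and preliminaries}\label{S2}
Throughout, $0<\alpha<1$, $2\le p<\infty$ and $B(\alpha)=1-\alpha+\alpha/\Gamma(\alpha)$. We put
\[
m=p-1,\qquad a=\frac{1-\alpha}{B(\alpha)},\qquad b=\frac{\alpha}{B(\alpha)},\qquad\gamma=\frac ba .
\]
Functions of time are measurable and locally bounded, and equations hold at every $t$.
We write $(f*g)(t)=\int_0^tf(t-s)g(s)\,ds$ and $x^\pm=\max\{\pm x,0\}$.
The space $\mathbb R^2$ carries the maximum norm.

Let $E_\alpha(x)=\sum_{k\ge0}x^k/\Gamma(\alpha k+1)$ be the Mittag-Leffler function, and set
\[
E(t)=E_\alpha(-\gamma t^\alpha),\qquad r=-E'.
\]
The function $x\mapsto E_\alpha(-x)$ is completely monotone on $[0,\infty)$ \cite{Pollard} and tends to $0$.
Hence $E>0$, $r\ge0$, and
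\begin{equation}\label{prob}
E(t)+\int_0^tr(s)\,ds=1 .
\end{equation}

\begin{definition}[$\ABC$ derivative and $\mathcal{AB}$ integral, \cite{AB}]
With $J^\alpha f=\frac{t^{\alpha-1}}{\Gamma(\alpha)}*f$, these operators are
\[
\Dabc f=a^{-1}E*f',\qquad \J f=af+bJ^\alpha f .
\]
\end{definition}

\begin{lemma}\label{L1}
For $v_0\in\mathbb R$, the equation $v=v_0+\J f$ is equivalent to $v=v_0E+r*v+af$.
\end{lemma}
\begin{proof}
The Laplace transform of $r$ is $\hat r(s)=\gamma/(s^\alpha+\gamma)$, so $(1-\hat r)(1+\gamma s^{-\alpha})=1$.
Thus $v\mapsto v-r*v$ is the inverse of $a^{-1}\J$. By \eqref{prob}, it maps $1$ to $E$.
\end{proof}

The next lemma contains the comparison arguments that we need.

\begin{lemma}\label{L2}\
\begin{itemize}
\item[i.] Let $k\in L^1(0,T)$ be non-negative and let $\ell\ge0$. If $0\le v\le\ell+k*v$ on $[0,T]$, then $v\le C\ell$, where $C$ depends only on $k$ and $T$.
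\item[ii.] Let $v=v_0+\J f$ and $v_0\le\ell$. If $f(t)\le0$ whenever $v(t)>\ell$, then $v\le\ell$. The same holds with all inequalities reversed.
\item[iii.] If $v=v_0+\J f$ and $f\le-cv$ with $c>0$, then
$v\le\bar v:=\frac{v_0}{1+ac}E_\alpha\bigl(-\frac{bc}{1+ac}t^\alpha\bigr)$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), choose $\lambda>0$ with $\int_0^Te^{-\lambda s}k(s)\,ds\le\frac12$. Then $\sup e^{-\lambda t}v(t)\le2\ell$.
For (ii), Lemma~\ref{L1} and \eqref{prob} give $(v-\ell)^+\le r*(v-\ell)^+$, and (i) applies.
For (iii), we have $\bar v=v_0-c\J\bar v$, and (ii) applies to $v-\bar v$.
\end{proof}

Finally, $\Phi_p(x)=|x|^{p-2}x$ acts on vectors componentwise. For $x,y\ge0$,
\begin{equation}\label{pow}
|x-y|^m\le\max\{x,y\}^{m-1}|x-y|\le|x^m-y^m|\le m\max\{x,y\}^{m-1}|x-y| .
\end{equation}

\section{Mathematical model with vital dynamics}\label{S3}
Let $S$ and $I$ be the susceptible and infected populations, and let $N=S+I$.
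The model of \cite{ZSE} reads
\begin{equation}\label{model}
\begin{cases}
\Dabc[\Phi_p(S)]=\Psi_1:=\mu N-\beta SI-uS-\eta S,\\
\Dabc[\Phi_p(I)]=\Psi_2:=\beta SI+uS-\eta I .
\end{cases}
\end{equation}
We assume that $\beta>0$, $\mu,\eta\ge0$, $\vartheta_0=(S_0,I_0)\in(0,\infty)^2$, and that $u\colon[0,\infty)\to[0,1]$ is measurable. We set
\[
\kappa=\mu-\eta,\qquad L=(S_0^m+I_0^m)^{1/m}.
\]
For $\vartheta=(S,I)$, the integral form of \eqref{model} is
\begin{equation}\label{int}
\vartheta=\mathcal T\vartheta:=\Phi_p^{-1}\bigl[\Phi_p(\vartheta_0)+\J\Psi(\vartheta)\bigr].
\end{equation}

\begin{definition}
Let $\mathcal I\subset[0,\infty)$ be an interval containing $0$, and let $\eps\ge0$.
An \emph{$\eps$-solution} on $\mathcal I$ is a function $\vartheta\colon\mathcal I\to[0,\infty)^2$ with $|\vartheta-\mathcal T\vartheta|\le\eps$ on $\mathcal I$.
A \emph{solution} is a $0$-solution.
\end{definition}

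\begin{remark}
Equation \eqref{int} is the one used in the fixed point and stability analysis of \cite{ZSE}.
The $\ABC$ derivative of an absolutely continuous function vanishes at $t=0$.
Hence $\vartheta(0)=\vartheta_0$ is possible only if $\Psi(\vartheta_0)=0$ at that time, as stressed by Diethelm et al.\ \cite{Diethelm}.
In general, $\vartheta_0$ is the state before an initial jump.
By Lemma~\ref{L1}, equation \eqref{int} is \eqref{model} with the derivative integrated by parts, as in Al-Refai and Baleanu \cite{AlRefaiBaleanu}.
\end{remark}

For an $\eps$-solution we always write
\[
z=\mathcal T\vartheta,\qquad e=\vartheta-z,\qquad(X,Y)=\Phi_p(z).
\]
Thus $z_1,z_2\ge-\eps$, and
\begin{equation}\label{XY}
X=S_0^m+\J\Psi_1(\vartheta),\qquad Y=I_0^m+\J\Psi_2(\vartheta),\qquad X+Y=L^m+\kappa\J N .
\end{equation}
When $\vartheta$ is compared with a solution $\varphi=(\bar S,\bar I)$, the symbol $\Delta$ denotes the value for $\vartheta$ minus the value for $\varphi$. We have
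\begin{equation}\label{dPsi}
\begin{aligned}
\Delta\Psi_1&=(\kappa-\beta I-u)\Delta S+(\mu-\beta\bar S)\Delta I,\\
\Delta\Psi_2&=(\beta I+u)\Delta S+(\beta\bar S-\eta)\Delta I .
\end{aligned}
\end{equation}
Let $W=\Phi_p(\vartheta)-\Phi_p(\varphi)$.
If $\eps\le1$ and $\vartheta$ is bounded, then $\Phi_p(\vartheta)=\Phi_p(z)+O(\eps)$, so Lemma~\ref{L1} gives
\begin{equation}\label{W}
W=r*W+a\Delta\Psi+O(\eps).
\end{equation}
Here the implied constant depends only on $p$ and the bound for $\vartheta$.

From now on, positive constants $c,C$ and implied constants depend only on $\alpha,p,\beta,\mu,\eta,\vartheta_0$, unless stated otherwise.
They do not depend on $u$, $\eps$, the interval, or the functions considered.
A constant $C_T$ may also depend on $T$.

\section{Existence and uniqueness of the solution}\label{S4}
If $p=2$ and $a\kappa\ge1$, there is no solution, because \eqref{XY} would give $(1-a\kappa)N\ge L>0$.
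In this section we assume that $p>2$ or $a\kappa<1$.

\begin{theorem}[Boundedness]\label{T1}
Every $\eps$-solution satisfies $N(t)\le C_T(1+\eps)$ for $t\le T$.
If $\mu\le\eta$, then $N\le2L+4\eps$ at all times.
\end{theorem}
\begin{proof}
By \eqref{XY}, both $X$ and $Y$ are at most $L^m+\eps^m+\kappa^+\J N$. Hence
\[
N\le2L+4\eps+2(\kappa^+\J N)^{1/m}.
\]
This settles the case $\kappa\le0$.
It also settles the case $m>1$, since $\J N(t)\le C_T\sup_{[0,t]}N$.
If $m=1$ and $\kappa>0$, then $(1-a\kappa)N\le L+2\eps+\kappa bJ^\alpha N$, and Lemma~\ref{L2}(i) applies.
\end{proof}

For a number $u\in[0,1]$, let $G_u=\Phi_p-a\Psi$ on $[0,\infty)^2$. Its components are
\[
G^1=S^m+a(\beta I+u-\kappa)S-a\mu I,\qquad G^2=I^m+a(\eta-\beta S)I-auS .
\]
By Lemma~\ref{L1}, equation \eqref{int} is equivalent to
\begin{equation}\label{GH}
G_{u(t)}(\vartheta(t))=H(t):=E(t)\Phi_p(\vartheta_0)+(r*\Phi_p(\vartheta))(t).
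\end{equation}
In view of \eqref{prob}, $H(t)$ is an average of the initial and past values of $\Phi_p(\vartheta)$.
For $p>2$ we put
\[
H_*=\max_{y\ge0}\bigl(a\mu y-(m-1)y^m\bigr)=(p-2)^2\Bigl(\frac{a\mu}{(p-1)(p-2)}\Bigr)^{\frac{p-1}{p-2}}.
\]
Let $\Omega=(0,\infty)\times(H_*,\infty)$ if $p>2$ and $\kappa>0$, and let $\Omega=(0,\infty)^2$ otherwise.

\begin{lemma}\label{L3}
For $u\in[0,1]$ and $H\in\Omega$, the equation $G_u(\vartheta)=H$ has exactly one root $\Theta(u,H)$ in $[0,\infty)^2$, and both of its components are positive.
The map $\Theta$ is continuous.
For each compact set $K\subset\Omega$ and each $R>0$, there is a constant $C_{K,R}$ such that
\begin{equation}\label{inv}
|\vartheta-\Theta(u,H)|\le C_{K,R}\,|G_u(\vartheta)-H|
\quad\text{for }u\in[0,1],\ H\in K,\ \vartheta\in[0,R]^2 .
\end{equation}
\end{lemma}
\begin{proof}
We have $G^1\le0$ for $S=0$ and $G^2\le0$ for $I=0$, so every root is positive.
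For fixed $I\ge0$, the equation $G^1=H_1$ reads
\[
S^{m-1}+a(\beta I+u-\kappa)-\frac{H_1+a\mu I}{S}=0 .
\]
The left side has positive derivative in $S$, tends to $-\infty$ as $S\downarrow0$, and is positive for large $S$.
It therefore has a unique zero $S=s(I)$, and $s$ is of class $C^1$.
The function
\[
F(I)=G^2(s(I),I)-H_2=s(I)^m+I^m-a\kappa(s(I)+I)-H_1-H_2
\]
satisfies $F(0)<0$ by its first expression, and $F(I)\to\infty$ by its second. Thus a root exists.

At any root,
\[
G^1_S=(m-1)S^{m-1}+\frac{H_1+a\mu I}{S}>0,\qquad
G^2_I=(m-1)I^{m-1}+\frac{H_2+auS}{I}>0 .
\]
The Jacobian determinant $D$ of $G_u$ can be written in two ways:
\begin{align}
D&=(mS^{m-1}-a\kappa)G^2_I+a(mI^{m-1}-a\kappa)(\beta I+u)\label{D1}\\
&=G^1_SG^2_I+a^2(\beta S-\mu)(\beta I+u).\label{D2}
\end{align}
If $\kappa\le0$ or $m=1$, then $D>0$ by \eqref{D1}.
Otherwise $H_2>H_*$, and we use \eqref{D2}.
If $\beta S\ge\mu$, it gives $D>0$ at once.
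If $\beta S<\mu$, it gives
\[
D>\frac{a\mu I}{S}\,G^2_I-a^2\mu(\beta I+u)\ge a\beta\bigl((m-1)I^m+H_2-a\mu I\bigr)>0 .
\]
Hence $F'=D/G^1_S>0$ at every zero of $F$, and the root is unique.

The identity $S^m+I^m-a\kappa N=H_1+H_2$ bounds $\Theta$ on $[0,1]\times K$.
Together with uniqueness, this gives continuity.
If \eqref{inv} were false, there would be convergent sequences $u_n\to u$, $H_n\to H$ and $\vartheta_n\to\vartheta$ such that
\[
|G_{u_n}(\vartheta_n)-G_{u_n}(\Theta_n)|<\tfrac1n|\vartheta_n-\Theta_n|,\qquad\Theta_n=\Theta(u_n,H_n).
\]
Then $G_u(\vartheta)=H$, so $\vartheta_n$ and $\Theta_n$ both tend to $\Theta(u,H)$.
The vector on the left equals $(G_u'(\vartheta)+o(1))(\vartheta_n-\Theta_n)$, which contradicts $D\ne0$.
\end{proof}

We also need to continue solutions in the presence of a forcing term.
Let $\tau\ge0$, and let $g$ be non-negative, non-decreasing, zero on $[0,\tau)$ and continuous on $[\tau,\infty)$. Consider
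\begin{equation}\label{forced}
\Phi_p(\vartheta)=\Phi_p(\vartheta_0)+\J\Psi(\vartheta)+(0,g).
\end{equation}
This is \eqref{GH} with the non-negative term $g-r*g$ added to $H_2$.

\begin{lemma}\label{L4}
Let a solution be given on $[0,\tau)$, this interval being empty if $\tau=0$, and suppose that $H(\tau)\in\Omega$.
Then it extends to a non-negative solution of \eqref{forced} on some $[0,T^*)$, $T^*>\tau$, with $H\in\Omega$ on $[\tau,T^*)$.
Moreover, either $T^*=\infty$, or $H([\tau,T^*))$ lies in no compact subset of $\Omega$.
\end{lemma}
\begin{proof}
For $t\ge\tau$ we set $\vartheta=\Theta(u,H)$. We must then solve
\[
H(t)=H^0(t)+\int_\tau^tr(t-s)\,\Phi_p\bigl(\Theta(u(s),H(s))\bigr)\,ds,
\]
where $H^0$ is known and continuous.
By \eqref{inv}, the nonlinearity is locally Lipschitz in $H\in\Omega$, uniformly in $u$.
Since $\int_0^hr\to0$ as $h\to0$, the contraction principle gives a continuous local solution. Extend it to a maximal interval.
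If $T^*<\infty$ and $H$ stays in a compact subset of $\Omega$, then the right side has a limit in $\Omega$ at $T^*$.
The local argument can then be restarted, which contradicts maximality.
\end{proof}

\begin{theorem}[Existence, positivity and uniqueness]\label{T2}
Assume that $\mu\le\eta$, or that $p=2$ and $a\kappa<1$, or that $p>2$ and
\begin{equation}\label{large}
Y_*:=\min\bigl\{I_0^m,\ S_0^m+I_0^m-(\eta/\beta)^m\bigr\}>H_* .
\end{equation}
Then \eqref{int} has exactly one solution $\varphi$ on $[0,\infty)$, and its components are positive.
For all $T>0$ and $\eps\ge0$, every $\eps$-solution on $[0,T]$ satisfies
\begin{equation}\label{finite}
|\vartheta-\varphi|\le C_T\,\eps\quad\text{on }[0,T].
\end{equation}
\end{theorem}
\begin{proof}
We first note that, for every $p\ge2$ and every solution,
\begin{equation}\label{Ilow}
\kappa\ge0\quad\Longrightarrow\quad I^m\ge Y_* .
\end{equation}
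Indeed, $S^m+I^m\ge L^m$. At a time when $I^m<Y_*$, we thus have $\beta S>\eta$ and $\Psi_2\ge0$. Lemma~\ref{L2}(ii) gives \eqref{Ilow}.

Apply Lemma~\ref{L4} with $\tau=0$ and $g=0$.
For $t\le T$, the function $H$ is bounded by Theorem~\ref{T1}, and $H\ge E(T)\Phi_p(\vartheta_0)$ componentwise.
If $p>2$ and $\kappa>0$, then also $H_2\ge Y_*>H_*$ by \eqref{Ilow}.
So $H$ stays in a compact set $K_T\subset\Omega$ that is independent of $u$.
This gives a global solution $\varphi=\Theta(u,H)$, which is positive.

Let $\eps\le1$. By \eqref{W}, we have $G_u(\vartheta)-G_u(\varphi)=r*W+O(C_T\eps)$.
Then \eqref{inv} and Theorem~\ref{T1} give
\[
|\vartheta-\varphi|\le C_T\bigl(\eps+r*|\vartheta-\varphi|\bigr),
\]
and Lemma~\ref{L2}(i) proves \eqref{finite}.
For $\eps>1$, the estimate follows from Theorem~\ref{T1}.
The case $\eps=0$ is uniqueness.
\end{proof}

For any values of the other parameters, condition \eqref{large} holds once $I_0$ is large enough.

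\section{Stability analysis}\label{S5}
We now pass from bounded intervals to the half-line.

\begin{definition}[Hyers-Ulam stability]\label{DHU}
Problem \eqref{int} is \emph{Hyers-Ulam stable} on $\mathcal I$ if it has a solution on $\mathcal I$ and there are $\delta,\eps_0>0$ with the following property.
For every $\eps\in(0,\eps_0]$ and every $\eps$-solution $\vartheta$ on $\mathcal I$, some solution $\varphi$ satisfies $|\vartheta-\varphi|\le\delta\eps$ on $\mathcal I$.
We write $\delta(T)$ for the infimum of such constants $\delta$ when $\mathcal I=[0,T]$.
\end{definition}

The error is that of \cite[Definition 4]{ZSE}.
The wording there allows $\delta$ to depend on $\eps$, whereas we require the usual independence, with the quantifiers of \cite{Backes}.

\subsection{The case $\mu\le\eta$}

\begin{theorem}[Uniform stability]\label{T3}
Let $\mu\le\eta$, and exclude the case in which $p>2$ and $\mu=\eta=\beta L$.
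There is a constant $\delta$, independent of the control and of the interval, such that for every $\eps>0$ and every $\eps$-solution,
\[
|\vartheta-\varphi|\le\delta\eps ,
\]
where $\varphi$ is the solution of Theorem~\ref{T2}.
\end{theorem}
\begin{proof}
By Theorem~\ref{T1}, it suffices to treat $\eps$ below a fixed small constant.
All states are then uniformly bounded, and \eqref{W} holds uniformly in time.

\medskip\noindent\textit{Case 1: $\mu<\eta$.}
The function $v=\bar S^m+\bar I^m$ satisfies $v=L^m+\J f$ with $f=\kappa(\bar S+\bar I)\le\kappa L^{1-m}v$.
By Lemma~\ref{L2}(iii), there is a time $t_1$, independent of $u$, such that $\beta\bar S\le|\kappa|/4$ for $t\ge t_1$.
At those times, \eqref{dPsi} gives
\[
\operatorname{sgn}(\Delta S)\Delta\Psi_1+\operatorname{sgn}(\Delta I)\Delta\Psi_2
\le\kappa|\Delta S|+(\kappa+2\beta\bar S)|\Delta I|\le-\tfrac12|\kappa|\rho,
\]
where $\rho=|\Delta S|+|\Delta I|$.
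Let $\omega=|W_1|+|W_2|$.
We multiply the components of \eqref{W} by the same signs and add them. Using also \eqref{pow}, we obtain
\begin{equation}\label{damp}
\omega+c\rho\le r*\omega+C\eps\quad(t\ge t_1),\qquad\omega\le C\rho .
\end{equation}
Thus $(1+c')\omega\le r*\omega+C\eps$ for $t\ge t_1$, with $c'>0$.
On $[0,t_1]$ we have $\omega+\rho\le C\eps$ by \eqref{finite}.
Since $\int_0^tr\le1$, taking suprema gives $\omega\le C\eps$.
Then \eqref{damp} gives $\rho\le C\eps$.

\medskip
In the remaining cases $\kappa=0$, so that $X+Y=L^m$ and $W_1+W_2=O(\eps)$.

\medskip\noindent\textit{Case 2: $\mu=\eta=0$.}
Here $\Psi_2\ge0$. Hence $\bar I\ge I_0$, and $I\ge I_0/2$ for small $\eps$.
It follows that $\Psi_1(\varphi)\le-\beta I_0L^{1-m}\bar S^m$, so $\bar S\to0$ uniformly in $u$ by Lemma~\ref{L2}(iii).
By \eqref{pow},
\begin{equation}\label{IS}
|\Delta I|\le C|W_2|\le C(|\Delta S|+\eps).
\end{equation}
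The first component of \eqref{W} gives
\[
|W_1|+a\beta I|\Delta S|\le r*|W_1|+a\beta\bar S|\Delta I|+C\eps .
\]
For a large $t_1$ we therefore get \eqref{damp} with $\omega=|W_1|$ and $\rho=|\Delta S|$.
We conclude as in Case 1 and then use \eqref{IS}.

\medskip
Now let $\mu=\eta>0$. We claim that there is $s_0\in(0,\min\{S_0,I_0\})$ such that, for $\eps\le s_0$,
\begin{equation}\label{pers}
z_1\ge s_0,\qquad\text{and also}\quad z_2\ge s_0\ \text{ if }\beta L>\eta .
\end{equation}
At a time when $z_1<s_0$, we have $S\le2s_0$ and $I\ge L-2s_0$.
Then $\Psi_1=(\eta-\beta S)I-uS\ge0$, provided $s_0$ is small.
At a time when $z_2<s_0$, we have $S\ge L-2s_0$.
Then $\Psi_2\ge0$, provided $\beta(L-2s_0)\ge\eta$.
Lemma~\ref{L2}(ii) proves \eqref{pers}, which applies to $\varphi$ as well.

\medskip\noindent\textit{Case 3: $\mu=\eta\ge\beta L$.}
Let $V=Y-\bar I^m=\J\Delta\Psi_2$, and let $\ell=C\eps$ be a bound for $|\Phi_p(\vartheta)-\Phi_p(z)|$.
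Then $|W_2-V|\le\ell$ and $|W_1+V|\le\ell$.
If $V(t)>\ell$, then $\Delta I(t)>0>\Delta S(t)$.
Since $\beta\bar S\le\beta L\le\eta$, formula \eqref{dPsi} gives $\Delta\Psi_2(t)\le0$.
Likewise, $\Delta\Psi_2(t)\ge0$ if $V(t)<-\ell$.
By Lemma~\ref{L2}(ii),
\begin{equation}\label{holder}
|V|\le\ell,\qquad|W|\le2\ell\le C\eps .
\end{equation}
For $p=2$ this is the assertion.
For $p>2$ we have $\beta L<\eta$ by assumption.
Then $|\Delta S|\le s_0^{1-m}|W_1|\le C\eps$, and Lemma~\ref{L1} gives $a|\Delta\Psi_2|=|V-r*V|\le2\ell$. Therefore
\[
(\eta-\beta L)|\Delta I|\le|\Delta\Psi_2|+C|\Delta S|\le C\eps .
\]

\medskip\noindent\textit{Case 4: $0<\mu=\eta<\beta L$.}
By \eqref{pers}, both $Y$ and $\bar Y=\bar I^m$ take values in $[s_0^m,L^m-s_0^m]$.
On the larger interval $K=[s_0^m/2,L^m-s_0^m/2]$, define
\[
\phi(y)=y^{1/m},\qquad q_t(y)=\Bigl(\beta+\frac{u(t)}{\phi(y)}\Bigr)(L^m-y)^{1/m}-\eta,\qquad F_t(y)=y-a\phi(y)q_t(y).
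\]
The functions $F_t$ are bounded in $C^2(K)$, and $q_t'\le-c$, uniformly in $t$ and $u$.
Since $\Psi_2(z)=\phi(Y)q_t(Y)$, Lemma~\ref{L1} gives
\begin{equation}\label{F}
F_t(\bar Y)=EI_0^m+r*\bar Y\ge s_0^m,\qquad F_t(Y)=EI_0^m+r*Y+O(\eps).
\end{equation}
In the factorization $F_t(y)=\phi(y)\bigl(y^{1-1/m}-aq_t(y)\bigr)$, both factors are increasing.
Hence $K_t=\{y\in K:F_t(y)>0\}$ is an interval, and $F_t'\ge-a\phi q_t'\ge c$ on $K_t$.

By concavity, $\phi(y)-\phi(y')\ge\phi'(y)(y-y')$.
Take $y=\bar Y(t)$ and average over the initial and past values $y'$ of $\bar Y$, with the weights \eqref{prob}. This yields
\[
\bar I-EI_0-r*\bar I\ge a(\phi'\phi q_t)(\bar Y).
\]
Consequently,
\[
\bar I\,F_t'(\bar Y)=\bar I-a(\phi'\phi q_t)(\bar Y)-a(\phi^2q_t')(\bar Y)\ge r*\bar I+c .
\]
For the barriers $Z_\pm=\bar Y\pm s\bar I$, with $s>0$ small, Taylor's formula now gives
\[
\pm\bigl(F_t(Z_\pm)-EI_0^m-r*Z_\pm\bigr)\ge cs-Cs^2 .
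\]
Let $s$ be a large fixed multiple of $\eps$, and let $\eps$ be small.
By \eqref{F}, the values $Y(t)$ and $Z_\pm(t)$ lie in $K_t$, and
\[
F_t(Y)-F_t(Z_+)\le r*(Y-Z_+),\qquad F_t(Z_-)-F_t(Y)\le r*(Z_--Y).
\]
Thus $c(Y-Z_+)^+\le r*(Y-Z_+)^+$, and the same inequality holds for $(Z_--Y)^+$.
Lemma~\ref{L2}(i) with $\ell=0$ gives $Z_-\le Y\le Z_+$.
So $|W|\le C\eps$, and \eqref{pow} and \eqref{pers} complete the proof.
\end{proof}

The excluded case is a true exception.

\begin{theorem}[The critical case]\label{T4}
Let $p>2$ and $\mu=\eta=\beta L$.
Every $\eps$-solution with $\eps\le1$ satisfies $|\vartheta-\varphi|\le C\eps^{1/(p-1)}$.
If $u=0$, then for each small $\eps>0$ there is an $\eps$-solution on $[0,\infty)$ with $\sup|\vartheta-\varphi|\ge c\,\eps^{1/(p-1)}$.
\end{theorem}
\begin{proof}
The proof of \eqref{holder} used only $\mu=\eta\ge\beta L$ and $\eps\le1$. With \eqref{pow}, it gives the upper bound.

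Let $u=0$. If $\inf\bar I>0$, then $\Psi_2(\varphi)=\beta\bar I(\bar S-L)$ would stay below a negative constant, and $\bar I^m=I_0^m+\J\Psi_2(\varphi)$ would tend to $-\infty$.
Hence $\inf\bar I=0$.

For $0<\lambda\le\min\{S_0^m,I_0^m\}$, let $\vartheta$ solve the problem in which $S_0^m$ is replaced by $S_0^m+\lambda$.
By \eqref{Ilow}, we have $I^m\ge\lambda$, so $\sup|\vartheta-\varphi|\ge\lambda^{1/m}$.
Whenever $S<S_0$, we have $\Psi_1=\beta(L-S)I\ge0$. Hence $S\ge S_0$ by Lemma~\ref{L2}(ii).
For the original problem, $\mathcal T\vartheta=((S^m-\lambda)^{1/m},I)$.
By \eqref{pow}, $\vartheta$ is therefore an $\eps$-solution with $\eps=\lambda S_0^{1-m}$.
\end{proof}

\subsection{The case $\mu>\eta$}
In the five lemmas below, $\kappa>0$ and $p>2$. We assume neither \eqref{large} nor uniqueness.
For $\lambda>-1$ we have $J^\alpha t^\lambda=k_\lambda t^{\lambda+\alpha}$, where
\[
k_\lambda=\frac{\Gamma(\lambda+1)}{\Gamma(\lambda+1+\alpha)}=\frac1{\Gamma(\alpha)}\int_0^1(1-s)^{\alpha-1}s^\lambda\,ds
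\]
is strictly decreasing in $\lambda$. Put
\[
\nu=\frac{\alpha}{p-2},\qquad A=(\kappa bk_\nu)^{1/(m-1)},\qquad\M v(t)=\frac{J^\alpha v(t)}{k_{\nu-1}t^\alpha}.
\]
Since $m\nu=\nu+\alpha$, we have $k_{\nu-1}=mk_\nu$. Therefore
\begin{equation}\label{scal}
(At^\nu)^m=\kappa bJ^\alpha(At^\nu),\qquad m(At^\nu)^{m-1}=\kappa bk_{\nu-1}t^\alpha,\qquad\M t^\lambda=\frac{k_\lambda}{k_{\nu-1}}t^\lambda .
\end{equation}
The operator $\M$ preserves positivity and commutes with dilations.
We shall see that it governs the error at large times.
The threshold arises because $\M1<1$ exactly when $\nu<1$, that is, when $p>2+\alpha$.

Fix $0<\sigma\le\min\{\alpha,\nu\}$, with $\sigma\le\nu-1$ if $\nu>1$.

\begin{lemma}\label{L5}\
\begin{itemize}
\item[i.] If $w\ge0$ and $w^m\ge L^m+\zeta\kappa bJ^\alpha w$ with $\zeta>0$, then $w\ge\underline w:=\zeta^{1/(m-1)}At^\nu$.
\item[ii.] There is $S_*\ge S_0$ such that $\Psi_1\le0$ whenever $S\ge S_*$ and $2^mI^{m-1}\ge a(\beta S-\eta)$.
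\end{itemize}
\end{lemma}
\begin{proof}
For (i), formula \eqref{scal} gives $w^m-\underline w^m\ge\rho:=L^m+\zeta\kappa bJ^\alpha(w-\underline w)$.
The function $\rho$ is continuous, and $\rho(0)>0$.
Before a first zero of $\rho$ we would have $w>\underline w$, and hence $\rho\ge L^m$ at that zero. So $\rho$ stays positive.

For (ii), choose $S_*$ so large that the two conditions imply $\beta S\ge2\mu$ and $\beta I\ge2\kappa$.
Then $\Psi_1\le\mu I+\kappa S-\beta SI\le0$.
\end{proof}

\begin{lemma}[Growth]\label{L6}
There is $\eps_0\in(0,1]$ such that every $\eps$-solution with $\eps\le\eps_0$ satisfies
\[
S\le C,\qquad I\ge c,\qquad|I-At^\nu|\le C(1+t)^{\nu-\sigma}.
\]
\end{lemma}
\begin{proof}
Since $\sigma<1$, we have $\theta:=k_{\nu-\sigma}/k_{\nu-1}<1$.
Fix $\zeta\in(\theta,1)$ and require $\eps_0\le(1-\zeta)L/2$.
By \eqref{XY}, the function $w=(X+Y)^{1/m}$ satisfies $L\le w\le N+2\eps$. Thus $N\ge\zeta w$.
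Lemma~\ref{L5}(i) then gives $w\ge\underline w$.
In particular, $N\ge2+\eta/\beta$ after a fixed time $t_1$.

Choose $0<s_0\le\min\{1,I_0\}$ with $2s_0^m+2a\eta s_0\le E(t_1)I_0^m$, and require $\eps_0\le s_0/2$.
Suppose that $z_2(t)<s_0$, so that $I(t)\le2s_0$.
If $t\le t_1$, Lemma~\ref{L1} and $Y\ge-\eps^m$ give
\[
Y(t)\ge E(t_1)I_0^m-s_0^m-2a\eta s_0\ge s_0^m,
\]
which is impossible.
So $t>t_1$, and then $S(t)\ge\eta/\beta$ and $\Psi_2\ge0$.
By Lemma~\ref{L2}(ii), we have $z_2\ge s_0$ at all times. Hence $I\ge z_2/2\ge s_0/2$.

Lemma~\ref{L1} now gives $(2I)^m\ge Y\ge a\Psi_2\ge aI(\beta S-\eta)$.
By Lemma~\ref{L5}(ii), $\Psi_1\le0$ whenever $z_1>S_*+1$.
Hence $z_1\le S_*+1$ and $S\le C$.
By \eqref{pow}, $|w-z_2|\le|z_1|$, so that $|w-I|+|w-N|\le C$.

It remains to estimate $v=w-At^\nu$. By \eqref{XY} and \eqref{scal},
\[
w^m-(At^\nu)^m=L^m+\kappa aN+\kappa bJ^\alpha(N-At^\nu).
\]
The absolute value of the left side is at least $m\underline w^{m-1}|v|=\zeta\kappa bk_{\nu-1}t^\alpha|v|$. Consequently,
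\[
\zeta|v|\le\M|v|+Ct^{-\alpha}|v|+Ct^{\nu-\sigma}\qquad(t\ge1).
\]
Fix $t_2\ge1$ with $Ct_2^{-\alpha}\le(\zeta-\theta)/2$.
On $[0,t_2]$ we have $|v|\le C$ by Theorem~\ref{T1}.
For $T>t_2$, let $Q=\sup_{[t_2,T]}t^{\sigma-\nu}|v|$.
Then $\M|v|\le C+\theta Qt^{\nu-\sigma}$ on $(0,T]$, so $\frac12(\zeta+\theta)Q\le\theta Q+C$.
This bounds $Q$ independently of $T$.
\end{proof}

We next construct barriers for $\M$. Let $h(x)=\int_1^xs^{\nu-2}\,ds$ for $x>0$.

\begin{lemma}\label{L7}
There are $c_0>0$ and a continuous non-decreasing function $\psi\colon[0,\infty)\to[1,\infty)$ such that
\begin{equation}\label{psi}
\psi\le C(1+h),\qquad\psi-\M\psi\ge c_0(1+x^{-\sigma}\psi)\qquad\text{for }x\ge1 .
\end{equation}
If $\nu\ge1$, there is also $c_1>0$ such that $h^+-\M h^+\le c_1$ for $x\ge1$.
\end{lemma}
\begin{proof}
If $\nu<1$, take $\psi=1$.

Let $\nu\ge1$. Then $h-\M h$ is a positive constant $c_1$.
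For $\nu>1$ it equals $(k_0/k_{\nu-1}-1)/(\nu-1)$, and for $\nu=1$ it equals $-\alpha\int_0^1(1-s)^{\alpha-1}\log s\,ds$.
Since $h^+\ge h$, with equality on $[1,\infty)$, the last assertion follows.

Put $f=\log x$ if $\nu=1$, and $f=x^{\nu-1}-x^{\nu-1-\sigma}$ if $\nu>1$. Then, respectively,
\[
f-\M f=c_1,\qquad f-\M f=\Bigl(\frac{k_{\nu-1-\sigma}}{k_{\nu-1}}-1\Bigr)x^{\nu-1-\sigma}.
\]
In both cases $f-\M f\ge c(1+x^{-\sigma}f)$ for large $x$.
The function $\psi_0=\max\{1,f\}$ is non-decreasing.
The difference $\psi_0-f$ is integrable and has bounded support, so $\M(\psi_0-f)=O(1/x)$ as $x\to\infty$.
Thus $\psi_0$ satisfies \eqref{psi} for $x\ge x_0$, with some $x_0\ge1$.
Take $\psi(x)=\psi_0(x_0x)$ and adjust the constants.
\end{proof}

For $\tau\ge1$ we write $\psi_\tau(t)=\psi(t/\tau)$.

\begin{lemma}[Error estimate]\label{L8}
There is $\tau_0\ge1$ with the following property.
Let $\varphi$ be a solution and $\vartheta$ an $\eps$-solution on the same interval, with $0\le\eps\le\eps_0$.
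Put $v=|\Delta S|+|\Delta I|+\eps$ and $d(t)=\sup_{[0,t]}v$.
Then, for $t\ge\tau\ge\tau_0$,
\begin{gather}
|\Delta N-\M\Delta N-e_2|(t)\le Ct^{-\sigma}d(t),\label{lin}\\
d(t)\le C\psi_\tau(t)\sup_{[0,\tau)}v,\label{up}
\end{gather}
where $C$ is independent of $\tau$.
\end{lemma}
\begin{proof}
By Lemma~\ref{L6}, the values $S$, $\bar S$ and $z_1$ are bounded. Hence $|\Delta X|\le Cd$.
Lemma~\ref{L1} gives $a|\Delta\Psi_1|=|\Delta X-r*\Delta X|\le Cd$.
The first formula in \eqref{dPsi} then shows that $\beta I|\Delta S|\le Cd$. So, for large $t$,
\begin{equation}\label{dS}
|\Delta S|\le Ct^{-\nu}d\le Ct^{-\sigma}d .
\end{equation}
By the mean value theorem, Lemma~\ref{L6} and \eqref{scal},
\[
\Delta Y=z_2^m-\bar I^m=\kappa bk_{\nu-1}t^\alpha\bigl(1+O(t^{-\sigma})\bigr)(\Delta I-e_2).
\]
We insert this into $\Delta X+\Delta Y=\kappa a\Delta N+\kappa bJ^\alpha\Delta N$ and divide by $\kappa bk_{\nu-1}t^\alpha$.
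The result is $\Delta I-e_2=\M\Delta N+O(t^{-\sigma}d)$.
Together with \eqref{dS}, this proves \eqref{lin}, and also
\[
v\le2\eps+\M v+C_0t^{-\sigma}d\qquad(t\ge\tau_0)
\]
for some $C_0$ and a large $\tau_0$. Enlarge $\tau_0$ so that $C_0\le c_0\tau_0^\sigma$.

For $T\ge\tau$, let $Q=\sup_{[0,T]}v/\psi_\tau$.
Since $\psi_\tau$ is non-decreasing, we have $d\le Q\psi_\tau$ on $[0,T]$.
Then \eqref{psi} gives
\[
v\le Q\psi_\tau-(c_0Q-2\eps)\quad\text{on }[\tau,T].
\]
If $c_0Q>2\eps$, the supremum of $v/\psi_\tau$ over $[\tau,T]$ is strictly less than $Q$, and so $Q\le\sup_{[0,\tau)}v$.
Otherwise $Q\le2\eps/c_0$.
Since $v\ge\eps$, estimate \eqref{up} follows in both cases.
\end{proof}

The last lemma supplies continuations with a prescribed size of error.

\begin{lemma}\label{L9}
After enlarging $\tau_0$, the following holds for $\tau\ge\tau_0$ and $0\le\eps\le\eps_0$.
Every solution on $[0,\tau)$ extends to an $\eps$-solution on $[0,\infty)$ such that $e_2\ge c_2\eps$ on $[\tau,\infty)$, where $c_2=4^{1-m}/m$.
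\end{lemma}
\begin{proof}
In \eqref{forced}, take $g(t)=\eps(At^\nu/2)^{m-1}$ for $t\ge\tau$.
Consider any non-negative solution of \eqref{forced} on an interval $[0,T)$.
Since $G^2=H_2>0$, we have $I^{m-1}>a(\beta S-\eta)$.
Lemmas~\ref{L5}(ii) and \ref{L2}(ii) give $S\le S_*$.
Moreover,
\begin{equation}\label{sumg}
N^m\ge S^m+I^m=L^m+\kappa\J N+g,
\end{equation}
so $N\ge At^\nu$ by Lemma~\ref{L5}(i).
If $\tau_0$ is large, it follows that $I\ge At^\nu/2\ge1$ for $t\ge\tau_0-1$, and that
\[
H_2(t)\ge\int_0^1r(s)I(t-s)^m\,ds\ge H_*+1\qquad(\tau_0\le t\le T).
\]
Also $H_1\ge E(T)S_0^m$.
Since $m>1$, the equality in \eqref{sumg} gives $N\le C_T$.
Lemma~\ref{L4} therefore provides a global continuation.

For this continuation, $e_1=0$, and $z_2^m=I^m-g$.
For $t\ge\tau$ we have $g\le\eps I^{m-1}\le I^m$, so \eqref{pow} gives
\[
\frac{g}{mI^{m-1}}\le e_2\le\frac g{I^{m-1}}\le\eps .
\]
Thus it is an $\eps$-solution.
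By Lemma~\ref{L6}, we have $I\le2At^\nu$ for $t\ge\tau_0$ when $\tau_0$ is large. Hence $e_2\ge c_2\eps$.
\end{proof}

\begin{theorem}[The threshold $p=2+\alpha$]\label{T5}
Let $\mu>\eta$, and let $u$ be any control.
\begin{itemize}
\item[i.] If $2\le p\le2+\alpha$, then \eqref{int} is not Hyers-Ulam stable on $[0,\infty)$.
\item[ii.] If $p>2+\alpha$ and \eqref{int} is Hyers-Ulam stable on $[0,\tau_0]$, then it is Hyers-Ulam stable on $[0,\infty)$.
\item[iii.] Let $p>2$ and assume \eqref{large}.
Then \eqref{int} is Hyers-Ulam stable on $[0,\infty)$ if and only if $p>2+\alpha$.
In that case, $\delta$ and $\eps_0$ can be chosen independently of $u$.
Otherwise, as $T\to\infty$ and up to constant factors,
\[
\delta(T)\asymp\begin{cases}
\log T,&p=2+\alpha,\\
T^{(2+\alpha-p)/(p-2)},&2<p<2+\alpha .
\end{cases}
\]
\end{itemize}
\end{theorem}
\begin{proof}
(i) First let $p=2$. If $a\kappa\ge1$, there is no solution.
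If $a\kappa<1$, the solution is unique, and the solution with data $(S_0+\eps,I_0)$ is an $\eps$-solution.
Their difference satisfies $\Delta N=\eps+\kappa\J\Delta N$. Hence
\[
\Delta N=\frac{\eps}{1-a\kappa}E_\alpha\Bigl(\frac{b\kappa}{1-a\kappa}t^\alpha\Bigr)\to\infty .
\]

Now let $2<p\le2+\alpha$, so that $\nu\ge1$ and $h(x)\to\infty$.
Let $\varphi$ be any global solution, and let $0<\eps\le\eps_0$.
Let $\vartheta$ be the extension of $\varphi|_{[0,\tau)}$ given by Lemma~\ref{L9}.
By \eqref{up}, we have $d\le C\eps\psi_\tau$.
Then \eqref{lin} gives
\[
\Delta N-\M\Delta N\ge c_2\eps-C_1\eps\,t^{-\sigma}\psi_\tau\qquad(t\ge\tau),
\]
with $C_1$ independent of $\tau$. Define
\[
U(t)=\frac{\Delta N(t)}\eps-\frac{c_2}{c_1}h^+(t/\tau)+\frac{C_1}{c_0}\tau^{-\sigma}\psi_\tau(t).
\]
We have $U\ge0$ for $t<\tau$, and Lemma~\ref{L7} gives $U\ge\M U$ for $t\ge\tau$.
Hence $U^-\le k_{\nu-1}^{-1}\tau^{-\alpha}J^\alpha U^-$, and $U\ge0$ by Lemma~\ref{L2}(i).
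Since $\psi\le C(1+h)$, we can fix $\tau$, independently of $\varphi$, $u$ and $\eps$, so large that
\begin{equation}\label{low}
\Delta N(t)\ge\eps\bigl(c_3h(t/\tau)-1\bigr)\quad(t\ge\tau),\qquad c_3=\frac{c_2}{2c_1}.
\end{equation}

It remains to exclude that such functions $\vartheta$ always stay close to other solutions.
Suppose that the problem is stable with constant $\delta$, and fix a small $\eps>0$.
Start with a global solution $\varphi^0$.
Given $\varphi^n$, construct $\vartheta$ from it as above, and let $\varphi^{n+1}$ be a solution within $\delta\eps$ of $\vartheta$.
By \eqref{low}, the total populations satisfy
\[
N^n(t)-N^0(t)\ge n\eps\bigl(c_3h(t/\tau)-1-2\delta\bigr)\qquad(t\ge\tau).
\]
On the other hand, apply \eqref{up} to the two exact solutions $\varphi^n$ and $\varphi^0$.
With Theorem~\ref{T1}, it gives $|N^n-N^0|\le C(1+h(t/\tau))$, where $C$ is independent of $n$.
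Letting $t\to\infty$, we obtain $n\eps c_3\le C$ for every $n$, which is impossible.

(ii) Here $\nu<1$ and $\psi=1$.
Let $\vartheta$ be an $\eps$-solution on $[0,\infty)$, with $\eps$ small.
By assumption, there is a solution on $[0,\tau_0]$ within $\delta\eps$ of it.
Lemma~\ref{L9}, with zero error, extends the restriction of this solution to $[0,\tau_0)$ to a global solution $\varphi$.
Then \eqref{up} gives $|\vartheta-\varphi|\le C(2\delta+1)\eps$ on $[0,\infty)$.

(iii) Under \eqref{large}, Theorem~\ref{T2} gives a unique solution on every interval, and \eqref{finite} holds uniformly in $u$.
The equivalence and the uniformity thus follow from (i) and the proof of (ii).
For $\nu\ge1$, the estimates \eqref{finite}, \eqref{up} and \eqref{low} give
\[
\tfrac12\bigl(c_3h(T/\tau)-1\bigr)\le\delta(T)\le C\bigl(1+h(T/\tau_0)\bigr)\qquad(T\ge\tau).
\]
Since $\nu-1=(2+\alpha-p)/(p-2)$, these are the stated rates.
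\end{proof}

\begin{remark}
In contrast with Theorem~\ref{T3}, the restriction to small $\eps$ is needed here.
Let $u=0$ and $p>2$.
Monotone iteration from $S_0$ gives a locally bounded solution of $S^m=S_0^m+\kappa\J S$.
Then $(S,0)$ is an $I_0$-solution with $S\ge At^\nu$.
By Lemma~\ref{L6}, it is at infinite distance from every solution.
\end{remark}

\section{Examples}\label{S6}

\subsection{The parameters of the original study}
The simulations in \cite{ZSE} use $S_0=10$, $I_0=4$, $\mu=\eta=0.04$, $\beta=0.09$ and $T=200$.
Any Lipschitz constant of $\Psi$ near $\vartheta_0$ is at least $\beta S_0-\eta=0.86$.
For $p=2$ and $\alpha\in\{0.8,0.9\}$, we have $B(\alpha)\Gamma(\alpha)<2$.
The left side of the second condition in \eqref{old} thus exceeds $0.43\cdot200^{0.8}>25$, and the contraction argument does not apply.

However, $\beta L>0.9>\eta$.
For every $p\ge2$, every $\alpha\in(0,1)$ and every control, Theorems~\ref{T2} and \ref{T3} give a unique positive solution and Hyers-Ulam stability on $[0,\infty)$.

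\subsection{Failure on bounded intervals}
We show that \eqref{large} cannot be omitted from Theorem~\ref{T2} or Theorem~\ref{T5}(iii).
For any $\alpha$, take
\[
p=3,\qquad u=0,\qquad a\beta=10,\qquad a\eta=4,\qquad a\mu=4.3,\qquad S_0=I_0=0.1 .
\]
Then $p>2+\alpha$. The first condition in \eqref{old} also holds, since $a\kappa=0.3<\frac12$.
In the variables $(x,y)=10(S,I)$,
\[
100\,G_0=\bigl(x^2+10xy-3x-43y,\ \ y^2+40y-10xy\bigr).
\]
The equation $100\,G_0=(1+\lambda,1)$ is equivalent to
\begin{equation}\label{fold}
x=4+\frac{y-y^{-1}}{10},\qquad(y-1)^2(101y^2-48y+1)=100\lambda y^2 .
\end{equation}
For $\lambda=0$ this is the equation $G_0(\vartheta)=\Phi_3(\vartheta_0)$.
It has finitely many roots, one of which is $(x,y)=(4,1)$.
At that point, the Jacobian matrix of $100\,G_0$ with respect to $(x,y)$ is
$\left(\begin{smallmatrix}15&-3\\-10&2\end{smallmatrix}\right)$, and it annihilates $(1,5)$.

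\medskip\noindent\textit{The problem is not Hyers-Ulam stable on any $[0,T]$, nor on $[0,\infty)$.}
We may assume that a solution $\varphi$ exists on the interval.
Its second component is bounded away from $0$ by Lemma~\ref{L6}.
So is its first component, because $G^1>0$ gives $\bar S^m+a\beta\bar S\bar I>a\mu\bar I$.

For small $s>0$, let $\vartheta$ equal $(4+s,1+5s)/10$ on $[0,s^{2/\alpha}]$, and let it equal $\varphi$ afterwards.
On the short interval, $G_0(\vartheta)=\Phi_3(\vartheta_0)+O(s^2)$.
Moreover, $J^\alpha f=O(s^2)$ at all times for any uniformly bounded $f$ supported in that interval.
Hence $\Phi_3(\vartheta)-\Phi_3(\mathcal T\vartheta)=O(s^2)$ throughout.
By \eqref{pow}, $\vartheta$ is a $Cs^2$-solution.

By \eqref{GH}, every solution approaches the finite set of roots as $t\downarrow0$.
For small $s$, its uniform distance from $\vartheta$ is therefore at least $s/2$.
This rules out any constant $\delta$.

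\medskip\noindent\textit{Uniqueness fails for nearby data.}
Take $S_0^2=(1+\lambda)/100$ with small $\lambda>0$.
Then \eqref{fold} has two simple roots near $y=1$ and one near $y=(24+5\sqrt{19})/101$, all with $x>0$.
Since $G^2_S\ne0$, the Jacobian is invertible at each of them.
We use the three local inverses of $G_0$ in place of $\Theta$ in the proof of Lemma~\ref{L4}.
This gives three distinct continuous positive solutions on a short interval.

\section{Conclusion}\label{S7}
We have extended the analysis of the fractional SI model of \cite{ZSE} from short intervals to the half-line, without a contraction hypothesis.
For $\mu\le\eta$, the non-negative solution is global and unique.
It is Hyers-Ulam stable uniformly in time and in the control, apart from the critical case $\mu=\eta=\beta L$ with $p>2$, where the optimal exponent is $1/(p-1)$.
For $\mu>\eta$, stability on bounded intervals carries over to the half-line exactly when $p>2+\alpha$.

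One question is left open.
For $\mu>\eta$ and $p>2$, condition \eqref{large} is sufficient for unique solvability and stability on bounded intervals, and Section~\ref{S6} shows that some condition is needed.
We have not determined the exact set of data for which these two properties hold.

\begin{thebibliography}{99}

\bibitem{AlMekhlafi}
{\sc Al-Mekhlafi, S.~M., Boudaoui, A., and Ehrhardt, M.}
Structure-preserving schemes for a fractional SVIR epidemic model with a hybrid Mittag-Leffler-Caputo-Fabrizio operator.
arXiv:2606.19045 (2026).

\bibitem{AlRefai}
{\sc Al-Refai, M.}
Fractional differential equations involving Caputo fractional derivative with Mittag-Leffler non-singular kernel: comparison principles and applications.
arXiv:1710.03407 (2017).

\bibitem{AlRefaiBaleanu}
{\sc Al-Refai, M., and Baleanu, D.}
On an extension of the operator with Mittag-Leffler kernel.
{\em Fractals 30} (2022), 2240129.

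\bibitem{Askhabov}
{\sc Askhabov, S.~N.}
Volterra integral equation with power nonlinearity.
{\em Chebyshevskii Sb. 23}, 5 (2022), 6--19.

\bibitem{AB}
{\sc Atangana, A., and Baleanu, D.}
New fractional derivatives with nonlocal and non-singular kernel: Theory and application to heat transfer model.
{\em Therm. Sci. 20}, 2 (2016), 763--769.

\bibitem{Backes}
{\sc Backes, L., Dragi\v{c}evi\'c, D., Onitsuka, M., and Pituk, M.}
Conditional Lipschitz shadowing for ordinary differential equations.
arXiv:2210.15967 (2022).

\bibitem{Diethelm}
{\sc Diethelm, K., Garrappa, R., Giusti, A., and Stynes, M.}
Why fractional derivatives with nonsingular kernels should not be used.
{\em Fract. Calc. Appl. Anal. 23} (2020), 610--634.

\bibitem{Jarad}
{\sc Jarad, F., Abdeljawad, T., and Hammouch, Z.}
On a class of ordinary differential equations in the frame of Atangana-Baleanu fractional derivative.
{\em Chaos Solitons Fractals 117} (2018), 16--20.

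\bibitem{KKSS}
{\sc Karapetyants, N.~K., Kilbas, A.~A., Saigo, M., and Samko, S.~G.}
Upper and lower bounds for solutions of nonlinear Volterra convolution integral equations with power nonlinearity.
{\em J. Integral Equations Appl. 12}, 4 (2000).

\bibitem{Khan}
{\sc Khan, H., Chen, W., and Sun, H.}
Analysis of positive solution and Hyers-Ulam stability for a class of singular fractional differential equations with $p$-Laplacian in Banach space.
{\em Math. Meth. Appl. Sci. 41}, 9 (2018), 3430--3440.

\bibitem{Pollard}
{\sc Pollard, H.}
The completely monotonic character of the Mittag-Leffler function $E_a(-x)$.
{\em Bull. Amer. Math. Soc. 54} (1948), 1115--1116.

\bibitem{Popa}
{\sc Popa, D., Ra\c{s}a, I., and Viorel, A.}
Approximate solutions of the logistic equation and Ulam stability.
{\em Appl. Math. Lett. 85} (2018), 64--69.

\bibitem{Shah}
{\sc Shah, N.~A., and Noeiaghdam, S.}
Fractal-fractional HIV dynamics with Mittag-Leffler kernel: analysis, stability, and numerical simulations.
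arXiv:2607.00061 (2026).

\bibitem{VZ}
{\sc Vergara, V., and Zacher, R.}
Optimal decay estimates for time-fractional and other nonlocal subdiffusion equations via energy methods.
{\em SIAM J. Math. Anal. 47} (2015), 210--239.

\bibitem{Zhao23}
{\sc Zhao, K.}
Generalized UH-stability of a nonlinear fractional coupling $(p_1,p_2)$-Laplacian system concerned with nonsingular Atangana-Baleanu fractional calculus.
{\em J. Inequal. Appl. 2023} (2023).

\bibitem{Zhao24}
{\sc Zhao, K.}
Study on the stability and its simulation algorithm of a nonlinear impulsive ABC-fractional coupled system with a Laplacian operator via F-contractive mapping.
{\em Adv. Contin. Discrete Models 2024} (2024), Paper 5.

\bibitem{ZSE}
{\sc Zinihi, A., Sidi~Ammi, M.~R., and Ehrhardt, M.}
Mathematical modeling and Hyers-Ulam stability for a nonlinear epidemiological model with $\Phi_p$ operator and Mittag-Leffler kernel.
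{\em Adv. Appl. Math. Mech. 17}, 5 (2025), 1481--1508.
Statements are cited from arXiv:2402.14487.

\end{thebibliography}
\end{document}
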